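\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\tO}{\tilde\Omega_0^\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Sharp error bounds for localised modes due to defects in high contrast periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a compact defect in an $\ve$-periodic medium with soft inclusions of stiffness $\ve^2$. Kamotski and Smyshlyaev showed that an eigenvalue $\lambda_0$ of the two-scale limit operator, lying in a gap, is within $C\ve^{1/2}$ of the true spectrum, whatever the stiffness $\kappa\ve^2$ of the inclusions cut by the defect. We find the optimal order, and show that it changes at the explicit value $\kappa_c=\lambda_0/\mu_1$, where $\mu_1$ is the first Dirichlet eigenvalue of the reference inclusion. Above $\kappa_c$, eigenvalues and eigenspaces converge with the correct multiplicity at the sharp rate $\ve$. Near $\kappa_c$ we obtain the sharp transition from $\ve$ to $\ve^{1/2}$. At and below $\kappa_c$, boundary modes accumulate at $\lambda_0$. The spectral width of the defect mode can then be of order $\ve^{1/2}$, but it is $O(\ve)$ in the mean over $\kappa$. We also prove an $O(\ve)$ norm-resolvent estimate which is uniform in $\kappa$.
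\end{abstract}

\section{Introduction}

A periodic array of inclusions of size $\ve$ and stiffness $\ve^2$, embedded in a stiff matrix, has spectral gaps which persist as $\ve\to0$. This was proved by Hempel and Lienau \cite{HL} and by Zhikov \cite{Zh1,Zh2}, who also identified a two-scale limit operator. A compact defect does not change the essential spectrum \cite{FK}, but it can create eigenvalues in the gaps. The associated localised modes are a scalar model for the modes guided by the core of a photonic crystal fibre.

Kamotski and Smyshlyaev \cite{KS} derived the limit problem for these modes. They proved that every limit eigenvalue $\lambda_0$ in a gap lies within $C\ve^{1/2}$ of a true eigenvalue. The inclusions cut by the boundary of the defect may have any bounded stiffness $\tilde a_0(\ve)>0$ in their theorem. Cherdantsev \cite{Ch} proved spectral compactness under restrictions on the boundary inclusions. In \cite[\S7]{KS} the two works are combined to give convergence with multiplicities, still at the rate $\ve^{1/2}$, when $\tilde a_0\ge c\ve^{2-\theta}$ for some $\theta>0$.

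To our knowledge this rate has not been improved in dimension two or higher. Operator estimates of order $\ve$ are known for the high contrast medium without a defect \cite{CC,CEK,CKS}. For bounded domains, \cite{BDG} gives a two-scale error bound of order $\ve^{1/2}$, and eigenvalues are studied in \cite{Fu}. Defect modes in random media are treated, without a rate, in \cite{CCV}. For uniformly elliptic operators the rate $\ve$ in $L^2$ is known in the presence of a boundary \cite{Gr,Su} and of interfaces \cite{Se}.

One would like to replace $\ve^{1/2}$ by $\ve$ in the theorem of \cite{KS} with no further hypothesis. We show that this is false, and we determine what is true. Write $\tilde a_0=\kappa\ve^2$ and $\kappa_c=\lambda_0/\mu_1$. For $\kappa\ge\kappa_c+c_0$ with a fixed $c_0>0$, the eigenvalues and eigenspaces converge at the rate $\ve$. More generally, the eigenvalue error is $O(\ve/d)$, where $d\gtrsim\ve^{1/2}$ is the distance from $\lambda_0$ to the Dirichlet spectrum of the cut inclusions (Theorem \ref{t:main}). The rate $\ve$ is attained for every shape of defect, and the rate $\ve/d$, down to $d\asymp\ve^{1/2}$, is attained for defects with a flat face (Theorem \ref{t:sharp}).

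The threshold $\kappa_c$ is exact: for $\kappa\le\kappa_c$ at least $c\ve^{1-n}$ eigenvalues gather near $\lambda_0$ (Theorem \ref{t:fill}). This range includes the case in which the cut inclusions are made of the same material as the others. The mere existence of an eigenvalue near $\lambda_0$ then says little, and the relevant quantity is the width of the spectral window which carries the defect mode. For each fixed $\kappa\le\kappa_c$ this width can be of order $\ve^{1/2}$ (Theorem \ref{t:sharp}). In the mean over $\kappa$ it is always $O(\ve)$ (Theorem \ref{t:width}).

Our method is to eliminate the soft phase exactly, by the splitting into harmonic functions and functions supported in the inclusions; compare \cite{Ch,CEK}. The cut inclusions can be arbitrarily thin, so the usual extension lemma is not available for them, and we use a truncation argument instead. The remaining stiff problem is treated by the duality method of \cite{Gr,Su}. The mean bound uses spectral averaging, an idea familiar from \cite{SW}. Spectrum generated by boundary layers in homogenization goes back to \cite{AC}; see \cite{CPV} for a recent high contrast instance.

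Sections 2 and 3 describe the problem and its limit. Section 4 states the main error bounds and derives them from a technical theorem, which is proved in Section 5. Section 6 treats resonant boundary inclusions, Section 7 gives the examples showing sharpness, and Section 8 is a short discussion. The Appendix describes the shapes of the cut inclusions.

\section{Formulation of the problem}

The setting is that of \cite{KS}. Let $Q=[0,1)^n$, $n\ge2$. Let $Q_0$ be a smooth domain with $\overline{Q_0}\subset(0,1)^n$, such that $Q_1=Q\setminus\overline{Q_0}$ is connected. The defect $\Omega$ is a bounded domain with smooth boundary $\Gamma$.

For $k\in\mathbb Z^n$ we call $\ve(Q+k)$ a cell and $I_k=\ve(Q_0+k)$ an inclusion. An inclusion is \emph{whole} if it does not meet $\overline\Omega$, and \emph{cut} if it meets $\Gamma$. Let $\Omega_0^\ve$ and $\tilde Q_0^\ve$ be the unions of the whole and of the cut inclusions. Put $\tO=\tilde Q_0^\ve\setminus\overline\Omega$. The soft phase is $D_\ve=\Omega_0^\ve\cup\tO$, and the coefficient is
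\[
a(x,\ve)=\begin{cases}a_0\ve^2,&x\in\Omega_0^\ve,\\ \tilde a_0=\kappa\ve^2,&x\in\tO,\\ a_2,&x\in\Omega,\\ a_1,&\text{elsewhere},\end{cases}
\qquad 0<\kappa\le\tilde A_0\ve^{-2}.
\]
Here $a_0,a_1,a_2,\tilde A_0$ are positive constants, and $\kappa$ may depend on $\ve$. The operator $A_\ve$ in $L^2(\R^n)$ is generated by the form
\[
\fa(u,\phi)=\int_{\R^n}a(x,\ve)\nabla u\cdot\nabla\phi\,dx,\qquad u,\phi\in H^1(\R^n).
\]

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^n)$, and $\|\cdot\|_X$ for the norm of $L^2(X)$. We set $\|u\|_\ve^2=\fa(u,u)+\|u\|^2$. Functions on subsets are extended by zero. Throughout, $\ve$ is small. Unless stated otherwise, the bound on $\ve$ and the positive constants $c,C$ do not depend on $\kappa$.

Let $\Gamma_\ve$ be the union of the cells which meet $\{\dist(x,\Gamma)\le2\sqrt n\,\ve\}$. Integration along normals gives
\begin{equation}\label{layer}
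\|f\|_{\Gamma_\ve}\le C\ve^{1/2}\bigl(\|f\|_{H^1(\Omega)}+\|f\|_{H^1(\R^n\setminus\overline\Omega)}\bigr).
\end{equation}
We also have the Poincar\'e inequality $\|z\|\le C\ve\|\nabla z\|$ on $H_0^1(D_\ve)$.

\section{Homogenization and the limit problem}

Let $N_j$ be the periodic function which is harmonic in $Q_1$ and satisfies $\partial_n(N_j+y_j)=0$ on $\partial Q_0$, extended smoothly into $Q_0$. The homogenized matrix $A^{\rm hom}_{ij}=a_1\int_{Q_1}(\delta_{ij}+\partial_iN_j)\,dy$ is symmetric and positive definite \cite[\S3.1]{JKO}. Put $\mathbf a=a_2I$ in $\Omega$ and $\mathbf a=A^{\rm hom}$ outside.

Let $\mu_1<\mu_2\le\dots$ and $\varphi_j$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\Delta$ in $Q_0$. For real $\lambda\notin\{a_0\mu_j\}$, let $V_\lambda\in H_0^1(Q_0)$ solve $-a_0\Delta V_\lambda=\lambda(1+V_\lambda)$, and extend it periodically. With $\langle\cdot\rangle$ the mean over $Q$, Zhikov's function is
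\[
\beta(\lambda)=\lambda+\lambda\langle V_\lambda\rangle=\lambda|Q_1|+\sum_j\langle\varphi_j\rangle^2\frac{\lambda a_0\mu_j}{a_0\mu_j-\lambda}.
\]
Thus $\beta'\ge|Q_1|$ and $\beta(-1)<0$. The gaps form the open set
\[
\cG=\{\lambda>0:\ \lambda\notin\{a_0\mu_j\},\ \beta(\lambda)<0\}\subset(a_0\mu_1,\infty).
\]
For small $\ve$ the spectrum of $A_\ve$ in a compact subset of $\cG$ is discrete \cite[Lemma 4.3(i)]{KS}.

Put $b_\lambda=\lambda$ in $\Omega$ and $b_\lambda=\beta(\lambda)$ outside, and let
\[
H(\lambda)=-\nabla\cdot\mathbf a\nabla-b_\lambda\quad\text{in }L^2(\R^n).
\]
A point $\lambda_0\in\cG$ is an eigenvalue of multiplicity $m$ of the two-scale limit operator $A_0$ exactly when $\cE=\ker H(\lambda_0)$ has dimension $m$ \cite[\S3]{KS}. We use nothing else about $A_0$. The approximate eigenfunction of \cite{KS} is
\[
U_\ve u_0=\bigl(1+\mathbf 1_{\Omega_0^\ve}V_{\lambda_0}(x/\ve)\bigr)u_0,\qquad u_0\in\cE .
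\]
Since $\beta(\lambda_0)<0$, an element of $\cE$ which vanishes in $\Omega$ is zero. Hence $\|\cdot\|_\Omega$ is a norm on $\cE$.

From now on we fix $\lambda_0\in\cG$, a compact interval $J\subset\cG$ centred at $\lambda_0$, and $\Lambda$ such that $\Lambda-b_\lambda\ge1$ for $\lambda\in J$. Let $\tau_1(\lambda)\le\tau_2(\lambda)\le\dots$ be the min-max values of $H(\lambda)$. They converge to $-\beta(\lambda)>0$, the bottom of the essential spectrum, and
\begin{equation}\label{slope}
|Q_1|(\lambda'-\lambda)\le\tau_i(\lambda)-\tau_i(\lambda')\le C(\lambda'-\lambda)\qquad(\lambda<\lambda'\text{ in }J,\ i\ge1).
\end{equation}

The limit problem does not see the cut inclusions, so we keep track of them separately. Let $M$ be the Dirichlet operator $-\ve^2\Delta$ in $\tO$. It has discrete spectrum, and $M\ge\mu_1$ by domain monotonicity. Let $L^0$ be the Dirichlet operator $-a_0\ve^2\Delta$ in $\Omega_0^\ve$, whose spectrum is $\{a_0\mu_j\}$. Put $L=L^0\oplus\kappa M$ and
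\[
G^0_\lambda=(L^0-\lambda)^{-1},\quad \tilde G_\lambda=(\kappa M-\lambda)^{-1},\quad G_\lambda=G_\lambda^0+\tilde G_\lambda,\quad \Pi_\lambda=1+\lambda G_\lambda .
\]
The resolvents are extended by zero to operators in $L^2(\R^n)$. Finally, let
\[
\kappa_c=\lambda_0/\mu_1,\qquad d=\min\{1,\dist(\lambda_0,\sigma(\kappa M))\}.
\]
Note that $a_0<\kappa_c$ and $d\ge\min\{1,\mu_1(\kappa-\kappa_c)\}$.

\section{Error bounds for eigenvalues and eigenmodes}

Let $E(\eta)$ be the spectral projector of $A_\ve$ for $[\lambda_0-\eta,\lambda_0+\eta]$. Let $\mathcal P$ be the orthogonal projector onto
\[
\{U_\ve u_0+\lambda_0\tilde G_{\lambda_0}u_0:\ u_0\in\cE\}.
\]
The second term is supported in the cut inclusions, so this space has the same dimension as $\cE$.

\begin{theorem}\label{t:main}
Let $\lambda_0\in\cG$ and $m=\dim\cE\ge0$. There are $K,\delta,C>0$ such that, whenever $d\ge K\ve^{1/2}$, the spectrum of $A_\ve$ in $[\lambda_0-\delta d,\lambda_0+\delta d]$ consists of exactly $m$ eigenvalues $\lambda^{(j)}$, counted with multiplicity, and
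\begin{equation}\label{main}
|\lambda^{(j)}-\lambda_0|\le C\ve/d,\qquad \|E(\delta d)-\mathcal P\|\le C\ve/d^2 .
\end{equation}
In particular, if $\kappa\ge\kappa_c+c_0$ for a fixed $c_0>0$, both errors are $O(\ve)$, and
\begin{equation}\label{mainU}
\|(1-E(\delta d))U_\ve u_0\|\le C(\ve+\ve^{1/2}/\kappa)\|u_0\|,\qquad u_0\in\cE .
\end{equation}
\end{theorem}

So the uncorrected approximation $U_\ve u_0$ is already accurate to order $\ve$ when $\tilde a_0\ge c\ve^{3/2}$. The next estimate needs no condition on $\kappa$ at all.

\begin{theorem}\label{t:res}
$\bigl\|(A_\ve+1)^{-1}-G_{-1}-\Pi_{-1}H(-1)^{-1}\Pi_{-1}\bigr\|_{L^2\to L^2}\le C\ve$.
\end{theorem}

Both theorems rest on the splitting
\[
H^1(\R^n)=\W\dotplus H_0^1(D_\ve),\qquad \W=\{w\in H^1(\R^n):\ \Delta w=0\text{ in }D_\ve\}.
\]
It is orthogonal for the Dirichlet integral and for $\fa$, because $a$ is constant on each component of $D_\ve$. The following technical theorem is proved in Section 5.

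\begin{theorem}\label{t:tech}
\emph{(i)} For $w\in\W$ and $z\in H_0^1(D_\ve)$,
\begin{equation}\label{Wlayer}
\|w\|_{\Gamma_\ve}\le C\ve^{1/2}\|w\|_\ve,\qquad \|w\|_\ve+\|z\|_\ve\le C\|w+z\|_\ve .
\end{equation}
\emph{(ii)} Let $B_\lambda=\lambda+\lambda^2G^0_\lambda-b_\lambda$. For $\lambda\in J\cup\{-1\}$, $w,\phi\in\W$ and $u_0\in\cE$,
\begin{equation}\label{mass}
|(B_\lambda w,\phi)|\le C\ve\|w\|_\ve\|\phi\|_\ve,\qquad \|(1+\lambda_0G^0_{\lambda_0})u_0-U_\ve u_0\|\le C\ve\|u_0\| .
\end{equation}
\emph{(iii)} Let $\rho$ be measurable with $c\le\rho\le C$. For $f\in L^2(\R^n)$ let $T_\ve f\in\W$ solve $\fa(T_\ve f,\phi)+(\rho T_\ve f,\phi)=(f,\phi)$ for all $\phi\in\W$. Then
\begin{equation}\label{hom}
\|T_\ve-(-\nabla\cdot\mathbf a\nabla+\rho)^{-1}\|_{L^2\to L^2}\le C\ve .
\end{equation}
\end{theorem}

For real $\lambda\notin\sigma(L)$ define the reduced form on $\W$ by
\begin{equation}\label{schur}
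\begin{split}
\fs_\lambda(w,\phi)&=\fa(w,\phi)-\lambda(\Pi_\lambda w,\phi)\\
&=\fa(w,\phi)-(b_\lambda w,\phi)-(B_\lambda w,\phi)-\lambda^2(\tilde G_\lambda w,\phi).
\end{split}
\end{equation}
It generates a self-adjoint operator $S(\lambda)$ in the $L^2$-closure $\overline\W$ of $\W$. Let $\tau_i^\ve(\lambda)$ be its min-max values. Let $R(\lambda)$ be $(S(\lambda)+\Lambda)^{-1}$, extended by zero on $\overline\W^{\perp}$.

\begin{lemma}\label{l:schur}
\emph{(i)} The solutions of $(A_\ve-\lambda)u=f$ are the functions $u=G_\lambda f+\Pi_\lambda w$, where $w\in\W$ satisfies $\fs_\lambda(w,\phi)=(\Pi_\lambda f,\phi)$ for all $\phi\in\W$. Hence $\Pi_\lambda$ maps $\ker S(\lambda)$ bijectively onto $\ker(A_\ve-\lambda)$, and $\lambda\notin\sigma(A_\ve)$ if $0\notin\sigma(S(\lambda))$.

\emph{(ii)} If $\lambda\in J$ and $\ve_\lambda:=\ve(1+\|\tilde G_\lambda\|)$ is small enough, then
\[
\|R(\lambda)-(H(\lambda)+\Lambda)^{-1}\|\le C\ve_\lambda,\qquad \sup_i|\tau_i^\ve(\lambda)-\tau_i(\lambda)|\le C\ve_\lambda .
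\]
\end{lemma}

\begin{proof}
(i) Write $u=w+z$. Testing the equation with $H_0^1(D_\ve)$ gives $z=G_\lambda(f+\lambda w)$. Testing with $\W$ then gives the equation for $w$. Both steps are reversible.

(ii) By \eqref{Wlayer} and \eqref{mass}, the last two terms of \eqref{schur} are bounded by $C\ve_\lambda\|w\|_\ve\|\phi\|_\ve$. So $\fs_\lambda+\Lambda$ is coercive, and $\|R(\lambda)-T_\ve\|\le C\ve_\lambda$ for $\rho=\Lambda-b_\lambda$. The first bound now follows from \eqref{hom}. The max-min values of the two resolvents are $(\tau_i^\ve+\Lambda)^{-1}$ and $(\tau_i+\Lambda)^{-1}$, and they differ by at most $C\ve_\lambda$. The second bound follows because $1\le\tau_i+\Lambda\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]
Take $\lambda=-1$ in Lemma \ref{l:schur}(i). We have $\|\tilde G_{-1}\|\le1$ and $\|\Pi_{-1}\|\le1$ for every $\kappa$. The argument for part (ii) of the lemma, with $\rho=-b_{-1}$ and no shift, gives $\|w-H(-1)^{-1}\Pi_{-1}f\|\le C\ve\|f\|$.
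\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
1. Exactly $m$ of the numbers $\tau_i(\lambda_0)$ vanish. By \eqref{slope} we can fix $\delta\le1/2$ so that $[\lambda_0-\delta,\lambda_0+\delta]\subset J$ and all the other $\tau_i$ satisfy $|\tau_i|\ge c$ on this interval. On the window $|\lambda-\lambda_0|\le\delta d$ we have $\|\tilde G_\lambda\|\le2/d$. Lemma \ref{l:schur} therefore gives
\[
\sup_i|\tau_i^\ve(\lambda)-\tau_i(\lambda)|\le C\ve/d\le C\ve^{1/2}/K .
\]
Thus only $m$ of the functions $\tau_i^\ve$ can vanish in the window, and the essential spectrum of $S(\lambda)$ is positive. By \eqref{slope}, these $m$ functions are positive at $\lambda_0-C_1\ve/d$ and negative at $\lambda_0+C_1\ve/d$, for a suitable $C_1$. Both points lie in the window if $K^2\ge C_1/\delta$.

For $\lambda<\lambda'$ in the window,
\[
\lambda'\Pi_{\lambda'}-\lambda\Pi_\lambda=(\lambda'-\lambda)\Pi_\lambda\Pi_{\lambda'} .
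\]
The operator $\Pi_\lambda\Pi_{\lambda'}$ equals $L^2(L-\lambda)^{-1}(L-\lambda')^{-1}$ in $D_\ve$ and the identity outside. For fixed $\ve$ and $\kappa$ it is bounded and positive definite, since $L$ is positive definite and has no spectrum in the window. So each $\tau_i^\ve$ is continuous and strictly decreasing, and each of the $m$ functions vanishes exactly once. Lemma \ref{l:schur}(i) gives the number of eigenvalues and the first bound in \eqref{main}.

2. Let $u=\Pi_\lambda w$ be an eigenfunction, with $\lambda=\lambda^{(j)}$ and $\|w\|=1$. Then $R(\lambda)w=w/\Lambda$, and $\|R(\lambda)-(H(\lambda_0)+\Lambda)^{-1}\|\le C\ve/d$. Zero is isolated in $\sigma(H(\lambda_0))$, so the projection $u_0$ of $w$ onto $\cE$ satisfies
\begin{equation}\label{wclose}
\|w-u_0\|\le C\ve/d .
\end{equation}
In particular $\|u\|\ge\|w\|_\Omega\ge c$. Next,
\[
u-\Pi_{\lambda_0}u_0=\Pi_\lambda\bigl(w-u_0+(\lambda-\lambda_0)G_{\lambda_0}u_0\bigr).
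\]
Here $\|\Pi_\lambda\|\le C/d$, and $\|G_{\lambda_0}u_0\|\le C(1+\ve^{1/2}/d)\le C$ by \eqref{layer}. So $\|u-\Pi_{\lambda_0}u_0\|\le C\ve/d^2$. By \eqref{mass}, $\|(1-\mathcal P)u\|\le C\ve d^{-2}\|u\|$.

Applying this to an orthogonal basis of eigenfunctions gives $\|(1-\mathcal P)E(\delta d)\|\le C\ve/d^2$. The two projectors have the same finite rank, so this norm equals $\|E(\delta d)-\mathcal P\|$.

Finally, if $\kappa\ge\kappa_c+c_0$ then $d\ge c$ and $\|\tilde G_{\lambda_0}u_0\|\le C\ve^{1/2}\kappa^{-1}\|u_0\|$. This gives \eqref{mainU}.
\end{proof}

\section{Proof of Theorem \ref{t:tech}}

For $w\in\W$, let $\hat w$ be obtained by replacing $w$, in the whole of each cut inclusion $I_k$, by the harmonic function with the same trace on $\partial I_k$. We cannot expect to control $\nabla w$ in a thin cut inclusion by the energy outside it. The next lemma shows that $w$ is nevertheless close to $\hat w$ in $L^2$.

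We use the fact that $H_0^1(X)$, for open $X$, consists of the functions in $H^1(\R^n)$ which vanish quasi-everywhere outside $X$ \cite[Theorem 9.1.3]{AH}.

\begin{lemma}\label{l:ext}
For $w\in\W$ and every cell $\square$,
\begin{equation}\label{ext}
\int_\square|\nabla\hat w|^2\le C\int_\square a|\nabla w|^2,\qquad \|w-\hat w\|\le C\ve\,\fa(w,w)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
If the inclusion in $\square$ lies in $\Omega$, then $\hat w=w$ and $a\ge c$ in $\square$. Otherwise $\hat w$ is harmonic in the inclusion and $a\ge c$ in the rest of the cell. The first bound then follows from the Dirichlet principle and the extension lemma for the fixed domain $Q_1$ \cite[\S3.1]{JKO}.

Put $r=w-\hat w\in H_0^1(\tilde Q_0^\ve)$. This function is harmonic in $\tO$ and vanishes at distance more than $\sqrt n\,\ve$ from $\Gamma$. Since $a=a_2$ in $\Omega$, we have $\|\nabla r\|_\Omega\le C\fa(w,w)^{1/2}$. Let $r^*\in H^1(\R^n)$ be the even reflection of $r|_\Omega$ across $\Gamma$ in normal coordinates. It is supported in the same thin layer, so
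\[
\|r^*\|\le C\ve\|\nabla r^*\|\le C\ve\,\fa(w,w)^{1/2}.
\]

The functions $r_\pm=(\pm r-|r^*|)_+$ are dominated both by $|r|\in H_0^1(\tilde Q_0^\ve)$ and by $|r-r^*|\in H_0^1(\R^n\setminus\overline\Omega)$. Hence $r_\pm\in H_0^1(\tO)$, and $\int\nabla r\cdot\nabla r_\pm=0$. On the set $\{r_\pm>0\}$ we have $\pm\nabla r=\nabla r_\pm+\nabla|r^*|$. It follows that $\|\nabla r_\pm\|\le\|\nabla r^*\|$, and so $\|r_\pm\|\le C\ve\|\nabla r^*\|$. Since $|r|\le|r^*|+r_++r_-$, the second bound follows.
\end{proof}

\noindent\textbf{Proof of (i).} By \eqref{ext}, $\|\hat w\|_{H^1}\le C\|w\|_\ve$. The first bound in \eqref{Wlayer} follows by applying \eqref{layer} to $\hat w$.

For the second, let $u=w+z$, so that $\fa(u,u)=\fa(w,w)+\fa(z,z)$. Outside the inclusions $\hat w=u$. The Poincar\'e inequality in each cell gives $\|\hat w\|\le C\|u\|+C\ve\|\nabla\hat w\|$. Hence $\|w\|\le C\|u\|_\ve$, and the same bound holds for $z=u-w$.

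\medskip
\noindent\textbf{Proof of (ii).} Let $\bar w$ be the function which equals, in each cell, the mean of $\hat w$ over that cell. Then $\|w-\bar w\|\le C\ve\|w\|_\ve$. The operator $B_\lambda$ is uniformly bounded and acts cell by cell. By the definition of $\beta$, the function $B_\lambda1$ has mean zero on every cell outside $\Gamma_\ve$. Therefore
\[
|(B_\lambda w,\phi)|\le C\ve\|w\|_\ve\|\phi\|_\ve+C\|\bar w\|_{\Gamma_\ve}\|\bar\phi\|_{\Gamma_\ve}\le C\ve\|w\|_\ve\|\phi\|_\ve .
\]
The bounded operators $1+\lambda_0G^0_{\lambda_0}$ and $U_\ve$ agree on functions which are constant in each cell. The function $u_0$ is within $C\ve\|\nabla u_0\|$ of such a function, which gives the second bound in \eqref{mass}.

\medskip
\noindent\textbf{Proof of (iii).}
1. Let $u=(-\nabla\cdot\mathbf a\nabla+\rho)^{-1}f$. By regularity for transmission problems \cite[Ch.~4]{Mc}, the $H^2$ norms of $u$ in $\Omega$ and in $\R^n\setminus\overline\Omega$ are at most $C\|f\|$. Below, $\nabla^2u$ is taken separately on the two sides of $\Gamma$. By \eqref{layer}, $\|\nabla u\|_{\Gamma_\ve}\le C\ve^{1/2}\|f\|$.

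Choose a cut-off $0\le\chi\le1$ with $|\nabla\chi|\le C/\ve$, which vanishes in $\Omega\cup\tilde Q_0^\ve$ and equals $1$ outside $\Omega\cup\Gamma_\ve$. Put
\[
p=\chi\nabla u,\qquad u_1=u+\ve N_j(x/\ve)p_j\in H^1(\R^n),
\]
with summation over repeated indices. Then $\ve|\nabla p|\le C\omega$, where
\[
\omega=\mathbf 1_{\Gamma_\ve}|\nabla u|+\ve|\nabla u|+\ve|\nabla^2u| .
\]
Consequently $\|\nabla u_1\|\le C\|f\|$ and $\|\nabla u_1\|_{\Gamma_\ve}\le C\ve^{1/2}\|f\|$.

Let $g_{ij}=a_1\mathbf 1_{Q_1}(\delta_{ij}+\partial_iN_j)-A^{\rm hom}_{ij}$, extended periodically. Direct computation in $\Omega\setminus\Gamma_\ve$, in $\Gamma_\ve$ and in the rest of $\R^n$ gives
\begin{equation}\label{flux}
a\nabla u_1-\mathbf a\nabla u=g(x/\ve)p+q,\qquad |q|\le C\omega .
\end{equation}
The matrix $g$ is bounded, has mean zero, and satisfies $\partial_ig_{ij}=0$. Let $F_{lij}=\partial_l\Delta^{-1}g_{ij}-\partial_i\Delta^{-1}g_{lj}$, where $\Delta^{-1}$ is the periodic inverse. Then $F$ is skew in $l,i$ and $\partial_lF_{lij}=g_{ij}$. It is bounded, because $\Delta^{-1}g\in W^{2,s}$ for all finite $s$. Hence for $v\in H^1(\R^n)$,
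\begin{equation}\label{skew}
\Bigl|\int g(x/\ve)p\cdot\nabla v\Bigr|=\ve\Bigl|\int F_{lij}(x/\ve)\,\partial_lp_j\,\partial_iv\Bigr|\le C\int\omega|\nabla v| .
\end{equation}

2. For $\phi\in\W$ put $[\phi]^2=\int_{\Gamma_\ve}a|\nabla\phi|^2$. By \eqref{ext}, $\|\nabla\hat\phi\|_{\Gamma_\ve}\le C[\phi]$. We have
\[
\fa(u_1,\phi)-\int\mathbf a\nabla u\cdot\nabla\hat\phi
=\int_{\tilde Q_0^\ve}a\nabla u_1\cdot\nabla(\phi-\hat\phi)+\int(a\nabla u_1-\mathbf a\nabla u)\cdot\nabla\hat\phi .
\]
By \eqref{flux} and \eqref{skew}, the right side is at most $C\|f\|(\ve^{1/2}[\phi]+\ve\|\phi\|_\ve)$ in absolute value. Also $\int\mathbf a\nabla u\cdot\nabla\hat\phi=(f-\rho u,\hat\phi)$, and $\|\phi-\hat\phi\|\le C\ve\|\phi\|_\ve$.

Let $w_1$ be the $\W$-component of $u_1$. Then $\fa(w_1,\phi)=\fa(u_1,\phi)$. The Dirichlet principle and the Poincar\'e inequality give $[w_1]\le C\ve^{1/2}\|f\|$ and $\|w_1-u\|\le C\ve\|f\|$. So the error $e=w_1-T_\ve f\in\W$ satisfies
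\begin{equation}\label{resid}
|\fa(e,\phi)+(\rho e,\phi)|\le C\|f\|\bigl(\ve^{1/2}[\phi]+\ve\|\phi\|_\ve\bigr),\qquad\phi\in\W .
\end{equation}

3. Taking $\phi=e$ gives $\|e\|_\ve\le C\ve^{1/2}\|f\|$. Hence $[T_\ve f]\le[w_1]+[e]\le C\ve^{1/2}\|f\|$ for every $f\in L^2(\R^n)$. Now take $\phi=T_\ve e$ in \eqref{resid}. The left side equals $\|e\|^2$, and the right side is at most $C\ve\|f\|\|e\|$. So $\|T_\ve f-u\|\le\|e\|+\|w_1-u\|\le C\ve\|f\|$. \hfill$\square$

\section{Resonant boundary inclusions}

We now drop the condition on $d$. We use the following consequence of the spectral theorem. If $|\fa(v,\phi)-\lambda_0(v,\phi)|\le r\|\phi\|_\ve$ for all $\phi\in H^1(\R^n)$, then
\begin{equation}\label{quasi}
\|(1-E(\eta))v\|\le Cr/\eta,\qquad0<\eta\le1 .
\end{equation}
Indeed, the hypothesis says that $\|(A_\ve+1)^{-1/2}(A_\ve-\lambda_0)v\|\le r$. By \eqref{Wlayer}, it suffices to check it separately on $\W$ and on $H_0^1(D_\ve)$.

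\begin{theorem}\label{t:fill}
Let $\lambda_0$ be any point of $\cG$, and let $\kappa=\kappa(\ve)\to\kappa_*\in[0,\infty]$. If $\kappa_*\le\kappa_c$, then for each $\eta>0$ there is $c>0$ such that $\operatorname{rank}E(\eta)\ge c\ve^{1-n}$ for all sufficiently small $\ve$. Consequently, for every $\kappa_*$, the limit of $\sigma(A_\ve)$ in the gaps is
\[
\cG\cap\bigl(\sigma(A_0)\cup[\kappa_*\mu_1,\infty)\bigr).
\]
\end{theorem}

In particular, for $\tilde a_0=a_0\ve^2$ all the gaps are filled in the limit.

\begin{proof}
Fix $\theta>0$. We claim that at least $c\ve^{1-n}$ cut inclusions each carry a function $z\ne0$ in the domain of $M$ with $\|(\kappa M-\lambda_0)z\|\le\theta\|z\|$.

If $\kappa_*>0$, use Lemma \ref{l:shape} with $s_1<s_2$ chosen so that $|\kappa_*\mu(s_i)-\lambda_0|<\theta/2$, and take the first eigenfunction of each inclusion. If $\kappa_*=0$, use the same lemma with any $s_1<s_2$. In the cell variable $y$, take $z=\chi(y)\cos(y_1\sqrt{\lambda_0/\kappa})$ with a fixed nonzero $\chi\in C_c^\infty(Q_0(s_2))$. The relative residual is then $O(\kappa^{1/2})$. This proves the claim.

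The supports are disjoint, so the same inequality holds on the span $Z$ of these functions. For $z\in Z$ and $\phi\in\W$ we have $\fa(z,\phi)=0$ and $|(z,\phi)|\le C\ve^{1/2}\|z\|\|\phi\|_\ve$. So \eqref{quasi} applies with $r=C(\theta+\ve^{1/2})\|z\|$. If $\theta$ is small compared with $\eta$, then $E(\eta)$ is injective on $Z$. Points of $\cG$ below $\kappa_*\mu_1$ are covered by Theorem \ref{t:main}.
\end{proof}

We next ask how the defect mode is spread over these eigenvalues. For $u_0\in\cE$ with $\|u_0\|=1$, put
\[
\Theta(\eta,\kappa)=\|(1-E(\eta))U_\ve u_0\|^2 .
\]

\begin{theorem}\label{t:width}
For $0<\eta\le1$, every $\kappa$ and every fixed $\kappa_1$,
\begin{equation}\label{width}
\Theta(\eta,\kappa)\le\frac{C\ve}{\eta^2},\qquad\int_0^{\kappa_1}\Theta(\eta,\kappa)\,d\kappa\le C(\kappa_1)\,\frac{\ve}{\eta}.
\end{equation}
\end{theorem}

The first bound recovers the eigenvalue estimate of \cite{KS}. The second shows that the window $|\lambda-\lambda_0|\le T\ve$ carries most of the defect mode, and in particular contains an eigenvalue, for all $\kappa<\kappa_1$ outside a set of measure $O(1/T)$.

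For the proof, and for Section 7, consider the form
\[
\fh(w,\phi)=\fa(w,\phi)-(b_{\lambda_0}w,\phi)\quad\text{on }\W .
\]
By \eqref{hom} with $\rho=\Lambda-b_{\lambda_0}$, the spectrum of its operator in a fixed neighbourhood of zero consists of $m$ eigenvalues of size $O(\ve)$. Let $P_\ve$ be the corresponding projector, extended by zero, and let $P_0$ be the orthogonal projector onto $\cE$. Then $\|P_\ve-P_0\|\le C\ve$ and $\|P_\ve f\|_\ve\le C\|f\|$. The function $\psi=P_\ve u_0$ satisfies
\begin{equation}\label{psi}
\|\psi-u_0\|\le C\ve,\qquad|\fh(\psi,\phi)|\le C\ve\|\phi\|\quad(\phi\in\W).
\end{equation}
By the spectral theorem, on $\W\cap\ker P_\ve$ the form $\fh$ has an inverse which is uniformly bounded from the dual norm to $\|\cdot\|_\ve$.

\begin{proof}[Proof of Theorem \ref{t:width}]
Since $\Theta\le C$, we may assume that $\eta\ge\ve$.

1. Put $\zeta=\lambda_0+i\eta$ and $Y=\lambda_0\tilde G_\zeta u_0$. Let $\xi\in\W\cap\ker P_\ve$ solve
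\[
\fh(\xi,\phi)=\lambda_0(Y,(1-P_\ve)\phi),\qquad\phi\in\W .
\]
As $Y$ is supported in $\Gamma_\ve$, \eqref{Wlayer} gives $\|\xi\|_\ve\le C\ve^{1/2}\|Y\|$. Define
\[
w=\psi+\xi,\qquad v=w+\lambda_0G^0_{\lambda_0}w+Y .
\]
By \eqref{mass} and \eqref{psi}, $\|v-U_\ve u_0\|\le C(\ve+\|Y\|)$. The residual $\fa(v,\phi)-\lambda_0(v,\phi)$ equals
\[
\begin{cases}
0,&\phi\in H_0^1(\Omega_0^\ve),\\
\lambda_0(u_0-w,\phi)+i\eta(Y,\phi),&\phi\in H_0^1(\tO),\\
\fh(\psi,\phi)-(B_{\lambda_0}w,\phi)-\lambda_0(P_\ve Y,\phi),&\phi\in\W .
\end{cases}
\]
We have $\|u_0-w\|_{\Gamma_\ve}\le C\ve(1+\|Y\|)$ and $\|P_\ve Y\|\le\|P_0Y\|+C\ve\|Y\|$. So \eqref{quasi} applies with $r=C(\ve+\eta\|Y\|+\|P_0Y\|)$, and
\begin{equation}\label{Theta}
\Theta\le C\bigl(\ve^2/\eta^2+\|Y\|^2+\|P_0Y\|^2/\eta^2\bigr).
\end{equation}
By \eqref{layer}, $\|Y\|\le C\ve^{1/2}/\eta$ and $\|P_0Y\|\le C\ve^{1/2}\|Y\|$. This proves the first bound in \eqref{width} for $\eta\ge\ve^{1/2}$. For smaller $\eta$ it is trivial.

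2. Let $\omega_j\ge\mu_1$ and $z_j$ be the eigenvalues and real orthonormal eigenfunctions of $M$. They do not depend on $\kappa$. For real $e\in\cE$ put
\[
f_e(\kappa)=(\tilde G_\zeta e,e)=\sum_j\frac{\alpha_j}{\kappa-\zeta/\omega_j},\qquad\alpha_j=\frac{(e,z_j)^2}{\omega_j}.
\]
By \eqref{layer}, $\alpha:=\sum_j\alpha_j\le C\ve\|e\|^2$. Let $X_e=|f_e|^2+\eta\operatorname{Im}f_e$. We claim that
\begin{equation}\label{avg}
\int_0^\infty\min\{1,X_e/\eta^2\}\,d\kappa\le3\pi\alpha/\eta .
\end{equation}

By Fatou's lemma it is enough to treat a finite sum. Then $f_e$ is analytic with $\operatorname{Im}f_e\ge0$ in the closed lower half-plane of $\kappa$. So $\Phi=f_e/(f_e+i\eta)$ is analytic there, and $\Phi=\alpha/(i\eta\kappa)+O(|\kappa|^{-2})$ at infinity. Closing the contour in the lower half-plane gives $\int_\R\operatorname{Re}\Phi\,d\kappa=\pi\alpha/\eta$. On the real axis,
\[
\operatorname{Re}\Phi=\frac{X_e}{|f_e+i\eta|^2}\ge\frac{X_e}{2X_e+\eta^2}\ge\frac13\min\{1,X_e/\eta^2\},
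\]
which proves \eqref{avg}.

3. Let $e_1,\dots,e_m$ be a real orthonormal basis of $\cE$. We may take $u_0$ real. Then
\[
\|Y\|^2=\lambda_0^2\eta^{-1}\operatorname{Im}f_{u_0},\qquad4(Y,e_l)=\lambda_0(f_{u_0+e_l}-f_{u_0-e_l}).
\]
So \eqref{Theta} and $\Theta\le C$ give
\[
\Theta\le C\ve^2/\eta^2+C\sum_e\min\{1,X_e/\eta^2\},
\]
where $e$ runs over $u_0$ and the functions $u_0\pm e_l$. Integrating and using \eqref{avg} completes the proof.
\end{proof}

\section{Examples: sharpness of the bounds}

Call $\lambda_0$ \emph{principal} if $\tau_1(\lambda_0)=0$. Then $m=1$, and by Harnack's inequality the normalised $u_0\in\cE$ can be taken continuous and positive.

Every $\lambda_0\in\cG$ becomes principal after a suitable dilation of any given defect. Indeed, for the defect $R\Omega$ the number $\tau_1(\lambda_0)$ is the bottom of the spectrum of $-R^{-2}\nabla\cdot\mathbf a\nabla-b_{\lambda_0}$. It is continuous in $R$ and tends to $-\lambda_0$ as $R\to\infty$. It is positive for small $R$, because $\|u\|_\Omega^2\le\theta\|u\|^2+C_\theta\|\nabla u\|^2$ for every $\theta>0$.

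We say that $\Omega$ has a \emph{flat face} if $\Gamma$ contains an open piece of a hyperplane $\{x_n=h\}$, $h>0$, with outward normal $e_n$. The boundary is still assumed to be smooth.

\begin{theorem}\label{t:sharp}
Let $\lambda_0$ be principal.

\emph{(a)} Let $\Omega$ have any shape, and let $\lambda(\ve,\kappa)$ be the eigenvalue from Theorem \ref{t:main}. For $\kappa_c+c_0\le\kappa<\kappa'$,
\[
\lambda(\ve,\kappa')-\lambda(\ve,\kappa)\ge c\ve\,(1/\kappa-1/\kappa').
\]
Hence $\lambda(\ve,\kappa)-\lambda_0=o(\ve)$ holds for at most one fixed $\kappa>\kappa_c$.

\emph{(b)} Let $\Omega$ have a flat face. There are $t_0>0$ and a sequence $\ve\to0$ such that, for $\kappa=\kappa_c+t/\mu_1$ with $\ve^{1/2}\le t\le t_0$,
\[
t\le d\le2t,\qquad\dist(\lambda_0,\sigma(A_\ve))\ge c\ve/t .
\]

\emph{(c)} Let $\Omega$ have a flat face, and fix $\kappa\in(0,\kappa_c]$, for example $\kappa=a_0$. Along a sequence $\ve\to0$,
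\[
\|E(\eta)U_\ve u_0\|\le C(\kappa)\,\eta\,\ve^{-1/2},\qquad\ve\le\eta\le1 .
\]
\end{theorem}

With $t=\ve^{1/2}$, part (b) shows that the eigenvalue bound of \cite{KS} cannot be improved without a hypothesis on $\tilde a_0$. It also shows that the mean bound in \eqref{width} is sharp for $C\ve\le\eta\le c\ve^{1/2}$, since $E(\eta)=0$ for $\ve^{1/2}\le t<c\ve/\eta$. Part (c) says that no window of width $o(\ve^{1/2})$ retains a fixed fraction of the defect mode.

\begin{proof}
Suppose we are given $\mathcal N\ge c\ve^{1-n}$ cut inclusions, in each of which the first eigenvalue of $M$ is at most $C$. Let $z$ be $\mathcal N^{-1/2}$ times the sum of their normalised non-negative first eigenfunctions. By Nash's inequality each of these has $L^1$ norm at least $c\ve^{n/2}$. Since $u_0\ge c$ near $\Gamma$, we obtain, using \eqref{psi} for the last bound,
\begin{equation}\label{overlap}
\|z\|=1,\qquad\|Mz\|\le C,\qquad(u_0,z)\ge c\ve^{1/2},\qquad(\psi,z)\ge c\ve^{1/2}.
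\end{equation}

(a) Lemma \ref{l:shape} provides such inclusions. Let $u=\Pi_\lambda w$ be the eigenfunction for $\lambda=\lambda(\ve,\kappa)$, with $\|w\|=1$, so that $\|u\|\le C$. By \eqref{wclose} and \eqref{overlap},
\[
c\ve^{1/2}\le|(w,z)|=|(\tilde G_\lambda w,(\kappa M-\lambda)z)|\le C\kappa\|\tilde G_\lambda w\| .
\]
The eigenvalue is simple and isolated, and $\fa$ is affine in $\kappa$. So $\lambda$ is differentiable in $\kappa$, with $\partial_\kappa\lambda=\ve^2\|\nabla u\|^2_{\tO}/\|u\|^2$. In $\tO$ we have $u=w+\lambda\tilde G_\lambda w$ with $w$ harmonic. Therefore
\[
\partial_\kappa\lambda\ge c\ve^2\|\nabla\tilde G_\lambda w\|^2\ge c\mu_1\|\tilde G_\lambda w\|^2\ge c\ve/\kappa^2 .
\]
Integration in $\kappa$ proves (a).

For (b) and (c) we use the notation of the Appendix with $\nu=e_n$. Let $s\in(s_-,s_+)$ and $\ve=h/(l+s)$, where $l$ is a large integer. Then the flat face cuts at least $c\ve^{1-n}$ inclusions, leaving in each a translate of $\ve Q_0(s)$. These inclusions give a function $z$ which satisfies \eqref{overlap} and $Mz=\mu(s)z$.

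(b) Choose $s=s_l$ so close to $s_-$ that $\mu(s_l)-\mu_1\le1/l\le C\ve$. Then $\kappa M\ge\lambda_0+t$ and $\kappa\mu(s_l)\le\lambda_0+2t$, so $t\le d\le2t$ if $t_0\le1/2$.

Let $|\lambda-\lambda_0|\le c_1\ve/t$ with $c_1\le1/2$. Then $|\lambda-\lambda_0|\le t/2$, so $0\le\tilde G_\lambda\le2/t$ and
\[
(\tilde G_\lambda\psi,\psi)\ge(\psi,z)^2/(3t)\ge c\ve/t .
\]
By \eqref{schur}, \eqref{mass} and \eqref{psi},
\[
\fs_\lambda(\psi,\psi)\le C\ve+C|\lambda-\lambda_0|-c\ve/t<0
\]
if $c_1$ and $t_0$ are small. Thus $\tau_1^\ve(\lambda)<0$. By Lemma \ref{l:schur}(ii), $\tau_2^\ve(\lambda)\ge\tau_2(\lambda)-C\ve^{1/2}>0$. Hence $0\notin\sigma(S(\lambda))$, and $\lambda\notin\sigma(A_\ve)$.

(c) If $\kappa<\kappa_c$, choose $s$ with $\kappa\mu(s)=\lambda_0$. If $\kappa=\kappa_c$, choose $s=s_l$ as in (b). In both cases $|\kappa\mu(s)-\lambda_0|\le C\ve$.

Let $u=E(\eta)u$ with $\|u\|=1$, and put $f=(A_\ve-\lambda_0)u$, so that $\|f\|\le\eta$. Write $u=w+z^0+\tilde z$ with $w\in\W$, $z^0\in H_0^1(\Omega_0^\ve)$ and $\tilde z\in H_0^1(\tO)$. By \eqref{Wlayer}, $\|w\|_\ve+\|\tilde z\|\le C$. As in Lemma \ref{l:schur}, $z^0=G^0_{\lambda_0}(f+\lambda_0w)$, and
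\[
\fh(w,\phi)=(B_{\lambda_0}w+f+\lambda_0G^0_{\lambda_0}f+\lambda_0\tilde z,\phi),\qquad\phi\in\W .
\]
The right side is at most $C(\eta+\ve^{1/2})\|\phi\|_\ve$. Hence $w=\gamma\psi+\xi$, with a scalar $\gamma$ and $\|\xi\|_\ve\le C(\eta+\ve^{1/2})$. In particular $|(\xi,z)|\le C\ve^{1/2}\|\xi\|_\ve\le C\eta$.

Testing the equation for $u$ with $z$ gives
\[
\lambda_0(w,z)=(\kappa\mu(s)-\lambda_0)(\tilde z,z)-(f,z)=O(\eta).
\]
By \eqref{overlap}, $|\gamma|\le C\eta\ve^{-1/2}$, and so $\|w\|+\|z^0\|\le C\eta\ve^{-1/2}$. Also $|(\tilde z,U_\ve u_0)|\le C\ve^{1/2}\le C\eta\ve^{-1/2}$. Thus $|(u,U_\ve u_0)|\le C\eta\ve^{-1/2}$, which proves (c).
\end{proof}

\begin{rem}
Theorem 4.1 of \cite{KS} also asserts that $\|(1-E(C\ve^{1/2}))U_\ve u_0\|=O(\ve^{1/2})$ for every $\tilde a_0$. This part needs an additional hypothesis, such as $\kappa\ge\kappa_c+c_0$. To see this, take $t=\ve^{1/4}$ in (b). Then
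\[
\|\tilde G_{\lambda_0}u_0\|\ge(u_0,z)/(2t)\ge c\ve^{1/4}.
\]
Since $\tilde G_{\lambda_0}u_0$ vanishes in $\Omega$ and $\|u_0\|_\Omega\ge c$, it follows that $\|(1-\mathcal P)U_\ve u_0\|\ge c\ve^{1/4}$. But $\|E(\delta d)-\mathcal P\|\le C\ve^{1/2}$ by \eqref{main}. So $\|(1-E(\eta))U_\ve u_0\|\ge c\ve^{1/4}$ for all $\eta\le\delta\ve^{1/4}$. What holds for every $\tilde a_0$ is the first bound in \eqref{width}.
\end{rem}

\section{Discussion}

In \cite{Ch} the coefficient $\tilde a_0$ is assigned to the whole of each inclusion that meets $\Gamma$. For constant $\tilde a_0$, Sections 4 and 5 apply to that geometry with $\tO$ replaced by $\tilde Q_0^\ve$. One then has $\hat w=w$, and uses $\|\cdot\|_{\Omega\setminus\Gamma_\ve}$ in place of $\|\cdot\|_\Omega$ in the proof of Theorem \ref{t:main}. Now $\sigma(M)=\{\mu_j\}$, so $d\ge c$ both when $\kappa\to\infty$ and when $\kappa=a_0$. In both cases the bound $\ve^{1/2}$ of \cite{Ch} improves to $\ve$. The filling of the gaps in Theorem \ref{t:fill} is caused by the truncation of the inclusions, and does not conflict with \cite{Ch}.

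Two questions about an individual fixed $\kappa\le\kappa_c$ are left open. First, the lower bound in Theorem \ref{t:sharp}(c) uses a flat face, and the width may be smaller for strictly convex defects. For those we prove only \eqref{width}. Second, we do not determine the exact distance from $\lambda_0$ to the nearest eigenvalue, which may belong to a boundary mode. Both questions appear to depend on the fine distribution of lattice points near $\ve^{-1}\Gamma$.

\appendix
\section{The shapes of the cut inclusions}

For a unit vector $\nu$, let $s_-$ and $s_+$ be the infimum and supremum of $\nu\cdot y$ over $Q_0$. For $s\in(s_-,s_+)$ put $Q_0(s)=Q_0\cap\{\nu\cdot y>s\}$, and let $\mu(s)$ be the first Dirichlet eigenvalue of this set.

\begin{lemma}\label{l:shape}
\emph{(i)} The function $\mu$ is non-decreasing and continuous. It tends to $\mu_1$ at $s_-$ and to $\infty$ at $s_+$.

\emph{(ii)} Let $\nu$ not be a multiple of an integer vector, and let $s_-<s_1<s_2<s_+$. For small $\ve$, at least $c\ve^{1-n}$ cut inclusions satisfy
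\[
Q_0(s_2)\subset\ve^{-1}(I_k\setminus\overline\Omega)-k\subset Q_0(s_1).
\]
In each of them the first eigenvalue of $M$ lies in $[\mu(s_1),\mu(s_2)]$.
\end{lemma}

\begin{proof}
(i) Monotonicity is clear. Right continuity and the limit at $s_-$ hold because the domains form increasing unions. The limit at $s_+$ follows from the Poincar\'e inequality in a thin slab.

If $s'\uparrow s$, a subsequence of the normalised first eigenfunctions converges weakly in $H_0^1(Q_0)$ and strongly in $L^2$. The limit vanishes almost everywhere in $\{\nu\cdot y<s\}$. So it lies in $H_0^1(\{\nu\cdot y>s\})\cap H_0^1(Q_0)=H_0^1(Q_0(s))$, which gives left continuity.

(ii) Put $s=(s_1+s_2)/2$ and $\theta=(s_2-s_1)/4$. The group $\nu\cdot\mathbb Z^n$ is dense in $\R$. So there is $R\ge1$ such that for each $q\in\R^n$ some $k\in\mathbb Z^n$ satisfies $|k-q|\le R$ and $|\nu\cdot(q-k)-s|<\theta$. To find $k$, start from a lattice point nearest to $q$ and add one of finitely many fixed lattice vectors.

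At a point $x_0\in\Gamma$ where $\nu\cdot x$ is maximal, the outward normal is $\nu$. Take $x\in\Gamma$ near $x_0$, and choose $k$ for $q=x/\ve$. Let $\varrho$ be the signed distance to $\Gamma$, positive outside $\Omega$. For $y\in Q$,
\[
\ve^{-1}\varrho(\ve(k+y))=\nu\cdot y-\nu\cdot(q-k)+O(R|x-x_0|+\ve R^2).
\]
This differs from $\nu\cdot y-s$ by less than $2\theta$ if $x$ lies in a fixed small neighbourhood of $x_0$ and $\ve$ is small. The two inclusions of sets follow. Moreover $I_k$ meets both $\Omega$ and its exterior, so it is cut. The neighbourhood contains at least $c\ve^{1-n}$ points of $\Gamma$ at mutual distances at least $3R\ve$, and these give distinct $k$.
\end{proof}

\end{document}
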